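\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\en}{\mathfrak{e}}

\begin{document}

\title{Networks of Thin Fibers Near the Threshold: Sharp Resolvent Estimates and All Limiting Gluing Conditions.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Molchanov and Vainberg showed that, near the threshold, the resolvent of the Laplacian in a network of thin fibers is approximated inside the channels by the resolvent of a problem on the limiting graph. We prove an operator norm estimate of sharp order in the whole network, for finite and infinite graphs, and determine which problems on the graph arise. For the Dirichlet Laplacian in any dimension $d\geq2$, a self-adjoint gluing condition is a limit if and only if it is real. It comes from a junction of fixed shape if and only if it is also scale invariant. No potentials are used, and the planar junctions are simply connected.
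\end{abstract}

\section{Introduction}

We consider the operator $H_\eps=-\eps^2\Delta$ in a network $\Omega_\eps\subset\mathbb R^d$, $d\geq2$, assembled from channels $(0,l_j)\times\eps\omega$ and junctions $\eps J_v$. Here $\omega\subset\mathbb R^{d-1}$ is a bounded smooth domain, the $J_v$ are bounded domains, and $0<l_0\leq l_j\leq\infty$. As $\eps\to0$, the network shrinks to a metric graph $\Gamma$ with edges $\Gamma_j$ and vertices $v$. The graph may be infinite.

The boundary condition (BC) is the Dirichlet one, or $\eps\,\partial u/\partial n+\alpha u=0$ with a bounded $\alpha\geq0$. Its type may vary along the boundary, which is Lipschitz wherever the BC is not the Dirichlet one. On the lateral surfaces of all channels the BC is the same and does not depend on the longitudinal coordinate. We include in each junction a piece of length $\eps\ell$, called a collar, of every adjacent channel. A free end of a channel is regarded as a junction of degree one.

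Let $\lambda_0<\lambda_1\leq\dots$ be the eigenvalues of the transversal problem in $\omega$, and let $\varphi_0>0$ be the normalized ground state. We are interested in the energies $\lambda=\lambda_0+\eps^2\mu$ close to the threshold $\lambda_0$. Put
\[
A_\eps=\eps^{-2}(H_\eps-\lambda_0),\qquad R_\eps(\mu)=(A_\eps-\mu)^{-1}=\eps^2(H_\eps-\lambda)^{-1}.
\]
The operator $A_\eps$ is to be compared with $A=-d^2/dt^2$ on $\Gamma$, supplied with gluing conditions (GC) at the vertices. Let $\vs^{(v)}(t)$ be the vector of restrictions of a function $\vs$ to the $n=n(v)$ edges issuing from $v$, with $t=0$ at $v$. Every self-adjoint GC can be written uniquely as
\begin{equation}\label{gc}
P\vs^{(v)}(0)=0,\qquad P^\perp\frac{d\vs^{(v)}}{dt}(0)=\Theta\,\vs^{(v)}(0),
\end{equation}
where $P$ is an orthogonal projection in $\mathbb C^n$, $P^\perp=I-P$, and $\Theta=\Theta^*=P^\perp\Theta P^\perp$, see \cite{K}. We write $W=\ker P$. The GC is \textit{real} if the matrices $P$ and $\Theta$ are real, and \textit{scale invariant} if $\Theta=0$.

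Molchanov and Vainberg \cite[section 5]{MV} proved that, for a finite graph and $\eps$-independent $J_v$, the resolvent is approximated with accuracy $O(\eps)$ by that of a problem on $\Gamma$. The GC of that problem tend to real scale invariant ones. In their theorem both the right-hand side and the solution are restricted to fixed bounded parts of the channels. The theorem also does not say which projections $P$ occur. The goal of this paper is to remove the restriction and to describe all possible limits.

The first result (Theorem \ref{tr}) is an estimate of $R_\eps(\mu)$ in the operator norm of $L^2(\Omega_\eps)$. It is uniform with respect to the graph and allows the junctions to depend on $\eps$. The error is $O(\eps)$ when a boundary layer is included. Without the boundary layer it is exactly of order $\eps^{1/2}$, unless all the GC are the Dirichlet ones. Trapped modes at the threshold contribute a separate term.

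The second result (Theorem \ref{tgc}) is the converse statement for the Dirichlet Laplacian. Every real projection $P$ is produced by a smooth junction of fixed shape. Every real $\Theta$ is then obtained by moving one wall of the junction $\eps J_v$ by a distance $O(\eps^2)$. No other self-adjoint GC are possible. This rests on an exact result (Theorem \ref{tl}): at a given energy $\lambda\in[\lambda_0,\lambda_1)$, the scattering data of a junction are subject to no restrictions besides conservation of flux and reciprocity.

The paper is organized as follows. Earlier work is discussed in section 2. Section 3 deals with a single junction, and section 4 contains the resolvent estimates. Junctions with prescribed scattering data are constructed in section 5, and the limiting GC are classified in section 6. In the last section we show that all real energy dependent GC are limits as well.

\section{Historical remarks.}

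For the Neumann BC the limit is the Kirchhoff GC, see \cite{FW,KZ,RS}. Norm resolvent convergence in this case, on finite and infinite graphs and with error $O(\eps^{1/2})$, is due to Post \cite{P}. Order-sharp estimates for the Neumann problem with much larger junctions, whose volume is comparable with that of the channels, are given in \cite{CEK,CW}.

For general BC, the GC were expressed through the scattering matrices of the junctions in \cite{MV1,MV} and by Grieser \cite{G}. The latter paper contains complete asymptotics of the eigenvalues for compact graphs, including those generated by trapped modes. In \cite{MV2} the resolvent is approximated with exponential accuracy by means of $\lambda$-dependent GC. That approximation concerns compactly supported right-hand sides and holds in the channels, outside of the support. Resolvents on closed manifolds with a long neck were analyzed in \cite{HMM}. Theorem \ref{tr} should be viewed as the global, order-sharp form of the results of \cite{MV,P}.

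With the Dirichlet BC the generic limit is $P=I$. Any other limit of a fixed junction requires a bounded, non-decaying solution at the threshold. Criteria for such solutions are given in \cite{Pa,BN}, and their preservation by tuning a wall is studied in \cite{N}. Non-trivial GC for two edges were obtained from bent wave guides in \cite{ACF,CE}. Cacciapuoti and Exner \cite{CE} proposed, as a conjectural program, to reach wider classes of GC by starting from a threshold resonance and perturbing the geometry at a higher order in $\eps$. They carried it out for a two-parameter family on the line. Theorem \ref{tgc} completes this program for vertices of any degree.

Exner and Post \cite{EP} approximated all self-adjoint GC by Schr\"odinger operators with singularly scaled electric and magnetic potentials, on networks with the Neumann BC or without boundary. They mention purely geometric approximations as a further possibility. We know of no earlier result of this generality for the Dirichlet Laplacian, even for scale invariant GC.

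Section 5 uses three known ideas. Weakly coupled tuned resonators have been used to produce particular scattering coefficients in acoustics, see \cite{CHN}. The effect of a small window is computed by the classical rescaling argument. The passage from approximate to exact prescription by means of a transversal multiple eigenvalue is due to Arnold and Colin de Verdi\`ere \cite{CdV}; see also \cite{CLZ} for Dirichlet eigenvalues of prescribed multiplicity.

\section{Threshold solutions in spider domains.}

A junction $J$ and its $n$ channels, taken with $\eps=1$ and extended to infinity, form a \textit{spider domain} $\Omega$. The coordinates in a channel are $(s,y)$, $s>0$, $y\in\omega$, and the collar is given by $-\ell<s<0$. Let
\[
\en(u)=\int_\Omega|\nabla u|^2+\int_{\partial\Omega}\alpha|u|^2
\]
be the form of the problem. A function $u$ from its domain is split in the $j$-th channel as $u=\vs_j(s)\varphi_0(y)+w$, where $w$ is orthogonal to $\varphi_0$ in each cross-section. In $J$ we put $w=u$.

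The functions $w$ form a Hilbert space $V=V(\Omega)$ with the norm $\|w\|_1^2=\en(w)+\|w\|^2$. Here $\en(w)$ is evaluated separately in $J$ and in the channels. The vector
\[
aw=\Big(\int_\omega w|_{s=-0}\,\varphi_0\,dy\Big)_{j=1}^n\in\mathbb C^n
\]
is formed by traces taken from the collars, so the norm of $a$ is bounded in terms of $\ell$. A pair $\vs\in H^1$, $w\in V$ defines a function from the domain of $\en$ if and only if $aw=\vs(0)$. In that case
\begin{equation}\label{split}
\en(u)-\lambda\|u\|^2=\int_0^\infty\big(|\vs'|^2-(\lambda-\lambda_0)|\vs|^2\big)ds+q^\lambda(w,w),
\end{equation}
where $q^\lambda(w,w)=\en(w)-\lambda\|w\|^2$.

We identify forms on $V$ with operators $V\to V^*$. In the channels $\en(w)\geq\lambda_1\|w\|^2$, and the restriction $V\to L^2(J)$ is compact. Hence, for $\mathrm{Re}\,\lambda<\lambda_1$, the operator $q^\lambda$ is a compact perturbation of a coercive one. In particular, it is Fredholm of index zero.

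By (\ref{split}), a function $u=\vs\varphi_0+w$ with $w\in V$ and $\vs(0)=aw$ solves the homogeneous problem $(-\Delta-\lambda)u=0$ if and only if $\vs''+(\lambda-\lambda_0)\vs=0$ and $q^\lambda w=a^*\vs'(0)$.

\begin{definition}
The space of Cauchy data of $\Omega$ is
\[
L(\Omega,\lambda)=\{(aw,b)\in\mathbb C^n\times\mathbb C^n:\ w\in V,\ q^\lambda w=a^*b\}.
\]
A trapped mode is a nonzero $w\in V$ with $q^\lambda w=0$ and $aw=0$.
\end{definition}

Now let $J$ depend on $\eps$, with $\ell$ fixed, and let a GC (\ref{gc}) be given. Put
\[
q_\eps=q^{\lambda_0}-\eps a^*\Theta a,\qquad E=\ker q_\eps,\qquad E^0=E\cap\ker a.
\]
Thus $E^0$ consists of the trapped modes at the threshold and zero. Let $S:aE\to E\ominus E^0$ be the inverse of $a$. Orthogonality is understood in $L^2$.

\begin{definition}\label{dg}
The junction generates the GC (\ref{gc}) with the constant $C_0$ if $|\Theta|\leq C_0$ and, for all $\eps<1/C_0$, we have $aE=W$ and
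\begin{equation}\label{reg}
\inf_{e\in E}\|w-e\|_1\leq C_0\|q_\eps w\|_{V^*}\quad(w\in V),\qquad \|Sx\|\leq C_0|x|\quad(x\in W).
\end{equation}
\end{definition}

\begin{lemma}\label{le}
1) Every $\eps$-independent junction generates a real GC with $\Theta=0$. Its space $W$ consists of the vectors $x$ such that some solution at $\lambda=\lambda_0$ tends to $x_j\varphi_0$ in the $j$-th channel, $1\leq j\leq n$.

2) In the setting of Definition \ref{dg}, for small $\eps$ and $e\in E$,
\[
\|e\|_1\leq C\|e\|,\qquad \|e\|_{L^2(s>s_0)}\leq e^{-s_0\sqrt{\lambda_1-\lambda_0}}\|e\|.
\]
\end{lemma}

\textbf{Proof.} The operator $q^{\lambda_0}$ is real and Fredholm, which gives (\ref{reg}) with $W=aE$. Its kernel corresponds to the solutions with constant $\vs$. This proves 1). For $e\in E$ we have $\en(e)=\lambda_0\|e\|^2+\eps\langle\Theta ae,ae\rangle$, and the last term is $O(\eps)\|e\|_1^2$. This gives the first estimate in 2). The second follows by separation of variables, since $e$ contains only the modes with eigenvalues $\lambda_k\geq\lambda_1$.

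\medskip
\textbf{Remark.} For an $\eps$-independent junction this GC is the one found in \cite{MV,G}: $W$ is the eigenspace with eigenvalue $1$ of the scattering matrix at the threshold. We shall not use this fact.

\section{Resolvent estimates for the operator $H_\eps$.}

Assume that all the junctions generate GC $(P_v,\Theta_v)$ with a common constant $C_0$. By Lemma \ref{le}, this is no restriction if the junctions are $\eps$-independent and of finitely many types. Symbols without the index $v$ now denote direct sums over the vertices.

Let $\gamma\vs$ and $\gamma'\vs$ be the $\ell^2$-sequences of the vectors $\vs^{(v)}(0)$ and $\frac{d}{dt}\vs^{(v)}(0)$. The operator $A$ is defined by the form $\|\vs'\|^2+\langle\Theta\gamma\vs,\gamma\vs\rangle$ on
\[
\Dd=\{\vs\in\oplus_jH^1(\Gamma_j):\ P\gamma\vs=0\}.
\]
Its resolvent $G(\mu)=(A-\mu)^{-1}$ acts from $\Dd^*$ to $\Dd$.

Define an isometry $U:L^2(\Gamma)\to L^2(\Omega_\eps)$ by $U\vs=\eps^{-(d-1)/2}\vs(t)\varphi_0(y/\eps)$ in the channels and $U\vs=0$ in the junctions. We write $u\in L^2(\Omega_\eps)$ as a pair $(\vs,w)$. Here $\vs=U^*u$, and $w$ is the function $u-U\vs$ transferred to $\eps^{-1}\Omega_\eps$ by the unitary dilation. By (\ref{split}), the form of $A_\eps$ is
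\begin{equation}\label{form}
\|\vs'\|^2+\eps^{-2}q^{\lambda_0}(w,w),\qquad\text{with the constraint}\quad aw=\eps^{1/2}\gamma\vs.
\end{equation}

Let $\chi_v$ be a smooth cut-off function on $\eps^{-1}\Omega_\eps$ with the following properties. It equals one in $J_v$ and for $s\leq l_0/(4\eps)$ in the adjacent channels. In those channels it depends only on $s$, with $|\chi_v'|\leq C\eps$ and $|\chi_v''|\leq C\eps^2$. It vanishes at distances greater than $l_0/(3\eps)$ along them, and in the rest of the network. Multiplication by $\chi_v$ transfers functions between the network and the spider domain $\Omega_v$.

Let $\Pi_v$ be the orthogonal projection onto $E_v^0$. Put
\[
\Ss x=\sum_v\chi_vS_vx_v,\qquad \widehat U\vs=(\vs,\eps^{1/2}\Ss\gamma\vs),\qquad \Pi(\vs,w)=\Big(0,\sum_v\chi_v\Pi_v\chi_vw\Big).
\]
The operator $\widehat U:\Dd\to L^2(\Omega_\eps)$ differs from $U$ by a boundary layer. Let $\Sigma$ be the spectrum of $A$, with the point $0$ added if $\Pi\neq0$, and let $\rho=\min(1,\mathrm{dist}(\mu,\Sigma))$. If $\Pi=0$, the term $\mu^{-1}\Pi$ below is omitted.

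\begin{theorem}\label{tr}
For any $c>0$ there is a constant $C$, depending only on $c,C_0,l_0,\ell$ and the transversal problem, with the following property. If $|\mu|\leq c$ and $\rho\geq C\eps$, then $\mu$ is in the resolvent set of $A_\eps$ and
\begin{equation}\label{main}
\big\|R_\eps(\mu)-\widehat UG(\mu)\widehat U^*+\mu^{-1}\Pi\big\|_{L^2(\Omega_\eps)\to L^2(\Omega_\eps)}\leq C\eps\rho^{-2}.
\end{equation}
Moreover,
\begin{gather}
\|U^*R_\eps(\mu)U-G(\mu)\|\leq C\eps\rho^{-2},\label{comp}\\
\|R_\eps(\mu)-UG(\mu)U^*+\mu^{-1}\Pi\|\leq C(\eps^{1/2}\rho^{-1}+\eps\rho^{-2}).\label{plain}
\end{gather}
If $\Gamma$, the GC and $\mu\notin\mathbb R$ are fixed and some $W_v\neq0$, then the left-hand side of (\ref{plain}) is bounded from below by a positive multiple of $\eps^{1/2}$ for small $\eps$.
\end{theorem}

\textbf{Remarks.} 1) If all $W_v=0$, then $\widehat U=U$, and the error is $O(\eps)$ without a boundary layer.

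2) The order $\eps$ in (\ref{main}), (\ref{comp}) cannot be improved. For a straight Dirichlet cylinder, $U^*R_\eps U$ is the restriction to $(0,l)$ of the Dirichlet resolvent on $(-\eps\ell,l+\eps\ell)$. It differs from $G$ by a term of order $\eps$.

3) In a network built around a fixed graph in $\mathbb R^d$, the channels are shorter than the edges by $O(\eps)$. An affine change of variable on each finite edge preserves $\Dd$ and changes the scalar product and the form by $O(\eps)$. It therefore changes $G$ by $O(\eps\rho^{-2})$, and the theorem applies to the fixed graph as well.

\medskip
\textbf{Proof.} Let $u=(\vs,w)$ be in the domain of $A_\eps$, and let $(A_\eps-\mu)u=F=(f,g)$. Put $K=\|F\|+\|u\|$. Estimates for families indexed by $v$ are understood in the $\ell^2$ sense.

On the edges we have $-\vs''-\mu\vs=f$. Since $l_j\geq l_0$, it follows that $\gamma\vs$ and $\beta:=\gamma'\vs-\Theta\gamma\vs$ are $O(K)$. Integrating by parts in the weak equation for (\ref{form}), we get, for all test functions $w_1$,
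\begin{equation}\label{weq}
q_\eps(w,w_1)=\eps^{3/2}\langle\beta,aw_1\rangle+\eps^2(g+\mu w,w_1).
\end{equation}

We first localize this equation. Let $\zeta=\zeta(s)$ vanish in and near the junctions, be equal to one at distances $\geq l_0/(4\eps)$ from them, and satisfy $0\leq\zeta\leq1$, $|\zeta'|\leq C\eps$. Take $w_1=\zeta^2w$ in (\ref{weq}). Then
\[
q^{\lambda_0}(\zeta w,\zeta w)=\|\zeta'w\|^2+\eps^2\,\mathrm{Re}\,(g+\mu w,\zeta^2w)\leq C\eps^2K^2.
\]
The form $q^{\lambda_0}$ is coercive in the channels, so
\begin{equation}\label{mid}
\|\zeta w\|_1\leq C\eps K.
\end{equation}
The function $w_v=\chi_vw\in V(\Omega_v)$ satisfies
\begin{equation}\label{loc}
q_\eps w_v=\eps^{3/2}a^*\beta_v+\eps^2(\chi_vg+\mu w_v)+r_v,\qquad r_v=-2\chi_v'\partial_sw-\chi_v''w.
\end{equation}
By (\ref{mid}), $r=O(\eps^2K)$ in $L^2$. Also, $r_v$ is supported where $s\geq l_0/(4\eps)$. By Lemma \ref{le}, the projections of the $r_v$ onto $E_v$ are $O(e^{-c_1/\eps}K)$ with some $c_1>0$.

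Write $w_v=S_vx_v+e_v+w_v^\perp$, where $x_v\in W_v$, $e_v\in E_v^0$ and $w_v^\perp\perp E_v$. On $E_v$ the norms $\|\cdot\|$ and $\|\cdot\|_1$ are equivalent. Hence (\ref{reg}) and (\ref{loc}) give $\|w^\perp\|_1=O(\eps^{3/2}K)$. Applying $a$ and using the constraint in (\ref{form}), we obtain
\begin{equation}\label{dir}
P\gamma\vs=O(\eps K),\qquad x=\eps^{1/2}P^\perp\gamma\vs+O(\eps^{3/2}K).
\end{equation}
Now test (\ref{loc}) with elements of $E_v$. The left-hand side vanishes. For $x'\in W_v$ we have $(w_v,S_vx')=(S_vx_v,S_vx')$, and $x=O(\eps^{1/2}K)$. Thus the elements of $S_vW_v$ and of $E_v^0$ yield, respectively,
\begin{equation}\label{neu}
P^\perp\beta=-\eps^{1/2}\Ss^*g+O(\eps K),\qquad \mu e_v=-\Pi_v\chi_vg+O(\eps K).
\end{equation}

Choose $\tilde\vs$, supported near the vertices, with $\gamma\tilde\vs=P\gamma\vs$ and $\|\tilde\vs\|_{H^1}=O(\eps K)$. Then $\vs_0=\vs-\tilde\vs\in\Dd$. For $\vs_1\in\Dd$,
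\[
(\vs',\vs_1')+\langle\Theta\gamma\vs,\gamma\vs_1\rangle-\mu(\vs,\vs_1)=(f,\vs_1)-\langle P^\perp\beta,\gamma\vs_1\rangle.
\]
By (\ref{neu}), this means that $(A-\mu)\vs_0=\widehat U^*F+O(\eps K)$ in $\Dd^*$. Since $\|G\|_{\Dd^*\to\Dd}\leq C/\rho$, we have
\[
\vs_0=G\widehat U^*F+O(\eps K/\rho)\quad\text{in }\Dd.
\]
By (\ref{mid}), $w=\sum_v\chi_vw_v+O(\eps K)$ in $L^2$. Together with (\ref{dir}) and (\ref{neu}), this gives
\begin{equation}\label{apr}
u=\widehat UG\widehat U^*F-\mu^{-1}\Pi F+O\big(\eps\rho^{-1}(\|F\|+\|u\|)\big).
\end{equation}

If $\eps/\rho$ is small enough, (\ref{apr}) implies $\|u\|\leq C\rho^{-1}\|F\|$. As $A_\eps$ is self-adjoint, $\mu$ is in its resolvent set, and (\ref{main}) follows from (\ref{apr}). We have $U^*\widehat U\vs=\vs$, $\Pi U=0$, and $\|\widehat U-U\|_{\Dd\to L^2}\leq C\eps^{1/2}$. This gives (\ref{comp}) and (\ref{plain}).

Finally, by (\ref{main}), the second component of $R_\eps Uf$ is $\eps^{1/2}\Ss\gamma Gf+O(\eps\|f\|)$. The second component of $(UGU^*-\mu^{-1}\Pi)Uf$ is zero. By Lemma \ref{le}, $|x|=|aSx|\leq C\|\Ss x\|$ for small $\eps$. Also $\gamma G\neq0$ when some $W_v\neq0$. This proves the lower bound, and the proof is complete.

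\medskip
The theorem of \cite{MV} also covers the continuation of the resolvent through the continuous spectrum. The same is true here. Let $\Gamma$ be finite, fix $T>l_0$, and truncate all operators to the part where $t<T$ on the infinite edges. Let $G_T(k):\Dd_T^*\to\Dd_T$ be the continuation of the truncated $G(k^2)$ from $\mathrm{Im}\,k>0$, where $\Dd_T$ consists of the restrictions of functions from $\Dd$.

\begin{theorem}
Estimates (\ref{main})--(\ref{plain}) hold for the truncated resolvents, continued in $k=\sqrt\mu$ to the disk $|k|^2\leq c$, if $\rho^{-1}$ is replaced by $1+\|G_T(k)\|$, with $|k|^{-2}$ added when $\Pi\neq0$.
\end{theorem}

\textbf{Proof.} Keep $w$ on the whole channels, restrict $\vs$ to $t<T$, and impose the conditions $\vs'(T)=ik\vs(T)$. For small $\eps$ the form of this problem is a compact perturbation of a coercive one, and it is analytic in $k$. For $\mathrm{Im}\,k>0$, $k^2\notin\mathbb R$, its inverse gives the truncated resolvent. Hence its inverse gives the continuation. The derivation of (\ref{apr}) applies unchanged, with $\|\vs\|$ taken over the truncated graph. It shows that the kernel is trivial when $\eps/\rho$ is small. Since the index is zero, the problem is uniquely solvable, and the estimates follow as before.

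\section{Junctions with prescribed scattering data.}

From now on we impose the Dirichlet BC. A \textit{real Lagrangian plane} is an $n$-dimensional subspace of $\mathbb C^n\times\mathbb C^n$ which is invariant under complex conjugation, and on which $\langle x,b'\rangle=\langle b,x'\rangle$ for any two elements $(x,b)$, $(x',b')$.

Fix $\lambda\in[\lambda_0,\lambda_1)$ and $n$ distinct rays from the origin in $\mathbb R^d$. The channels will be cylinders along these rays, beginning at a large distance $R$ from the origin. This distance depends only on $\lambda$, the rays and the cross-sections.

\begin{theorem}\label{tl}
For every real Lagrangian plane $L_0$ there is a spider domain $\Omega$ with these channels and $C^\infty$ boundary such that $L(\Omega,\lambda)=L_0$. If $d=2$, it is simply connected.

Moreover, there are diffeomorphisms $\Phi_L$ of $\mathbb R^d$, depending analytically on the real Lagrangian planes $L$ close to $L_0$, with $\Phi_{L_0}=\mathrm{id}$, such that
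\[
L(\Phi_L\Omega,\lambda)=L
\]
and $\Phi_L\Omega$ has no trapped modes at the energy $\lambda$. They are equal to the identity outside a compact set which does not meet the channels and their collars.
\end{theorem}

\textbf{Remark.} Let $\kappa=\sqrt{\lambda-\lambda_0}$. If $\kappa>0$, the scattering matrix is equal to $T$ exactly when $L(\Omega,\lambda)$ consists of the vectors $((I+T)\xi,\,i\kappa(T-I)\xi)$, $\xi\in\mathbb C^n$. For a unitary symmetric $T$ these vectors form a real Lagrangian plane. Scattering matrices are known to be unitary and symmetric \cite{MV1}. Thus Theorem \ref{tl} shows that every unitary symmetric matrix is a scattering matrix at the energy $\lambda$.

\medskip
The junction will be a box with a multiple eigenvalue $\lambda$, connected to the channels through small windows. We need two lemmas. The first allows us to split this eigenvalue in an arbitrary way by moving one wall.

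\begin{lemma}\label{lb}
There is a rectangular box $D\subset\mathbb R^d$ for which $\lambda$ is a Dirichlet eigenvalue of multiplicity $m\geq n$, with a real orthonormal eigenbasis $\psi_1,\dots,\psi_m$ and two opposite faces $D^\pm$, such that

1) the normal derivatives $\partial\psi_i$ are linearly independent on $D^+$;

2) the products $\partial\psi_i\,\partial\psi_l$, $i\leq l$, are linearly independent on $D^-$.
\end{lemma}

\textbf{Proof.} Take an even $m\geq n$ and consider the equation $p^2+q^2=13^{m-1}$ in positive integers. We use unique factorization in $\mathbb Z[i]$, where $13=(3+2i)(3-2i)$. The solutions are $13^r(A_r,B_r)$ and $13^r(B_r,A_r)$, $0\leq r<m/2$, where $A_r,B_r$ are the absolute values of the real and imaginary parts of $(3+2i)^{m-1-2r}$. Here $13$ divides $A_r^2+B_r^2$ but divides neither $A_r$ nor $B_r$. So there are exactly $m$ solutions $(p_i,q_i)$, and the $p_i$ are distinct.

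We claim that the sums $p_i+p_l$, $i\leq l$, are distinct. Otherwise two such sums are equal, and no number appears on both sides of the equality. Let $r$ be the smallest level among the four terms. Dividing by $13^r$, we get $\alpha_1A_r+\alpha_2B_r\equiv0\pmod{13}$, where the integers $\alpha_1,\alpha_2$ are not both zero and $|\alpha_1|,|\alpha_2|\leq2$. Since $B_r^2\equiv-A_r^2\not\equiv0$, it follows that $13$ divides $\alpha_1^2+\alpha_2^2$. This is impossible, because $0<\alpha_1^2+\alpha_2^2\leq8$.

If $d=2$, take $D=(0,\pi h)^2$ with $13^{m-1}h^{-2}=\lambda$. If $d\geq3$, take $D=(0,\pi h)^2\times(0,\pi h_1)^{d-2}$, where
\[
(d-2)h_1^{-2}<\lambda<(d+1)h_1^{-2},\qquad 13^{m-1}h^{-2}=\lambda-(d-2)h_1^{-2}.
\]
Then only the ground state of the second factor can enter an eigenfunction with the eigenvalue $\lambda$.

In both cases $\psi_i$ is a multiple of $\sin(p_is_1/h)\sin(q_is_2/h)$, times a common positive function of the other variables. On the faces $s_2=0$ and $s_2=\pi h$, the derivative $\partial\psi_i$ is a nonzero multiple of $\sin(p_is_1/h)$ times the same function. This gives 1). The products in 2) are trigonometric polynomials of the distinct degrees $p_i+p_l$, times a common factor. This gives 2).

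\medskip
The second lemma is the standard convergence statement for the Galerkin method.

\begin{lemma}\label{lg}
Let $V_i$ and $V_\infty$ be closed subspaces of a Hilbert space $V$, and let the projections $Q_i$ onto $V_i$ converge strongly to the projection onto $V_\infty$. Let $q_Y$ be bounded forms on $V$, continuous in a parameter $Y$ from a compact set. Assume that they are invertible on $V_\infty$, and that $\mathrm{Re}\,q_Y(w,w)\geq c\|w\|^2-\|\mathcal Kw\|^2$ with $c>0$ and a compact $\mathcal K$. Then, for large $i$, their restrictions to $V_i$ have uniformly bounded inverses. For each $f\in V^*$, the solutions of $q_Yw=f$ in $V_i$ converge to the solution in $V_\infty$, uniformly in $Y$.
\end{lemma}

\textbf{Proof.} Identify $V^*$ with $V$. Suppose that, along a subsequence, $Y_i\to Y$ and $Q_iq_{Y_i}w_i\to0$ for some unit vectors $w_i\in V_i$. Any weak limit of the $w_i$ belongs to $V_\infty$ and solves the homogeneous equation there, so it is zero. Then $\mathcal Kw_i\to0$, which contradicts the lower bound. Since the index is zero, the first statement follows. If $w_i$ and $w$ are the solutions in $V_i$ and $V_\infty$, then $\|w_i-Q_iw\|\leq C\|Q_i(f-q_YQ_iw)\|\to0$. The convergence is uniform because $w$ ranges over a compact set.

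\medskip
\textbf{Proof of Theorem \ref{tl}.} We write $q=q^\lambda$. For domains with the same channels, $\Omega'\subset\Omega''$ implies $V(\Omega')\subset V(\Omega'')$ by extension by zero.

\medskip
\textit{Step 1. Leading the channels to the box.} Place $D$ at the origin. Take $R$ so large that $D$ and the cylinders $\{s>-1\}$ have disjoint closures and $D$ lies well inside the ball of radius $R-1$.

Close each channel by a flat bottom at $s=-\ell_1$, where $0<\ell_1<1$ and $\kappa\ell_1<\pi/2$. By separation of variables, $q$ is positive definite for this half-cylinder, and
\[
aq^{-1}a^*=\nu_*:=\kappa^{-1}\tan\kappa\ell_1\qquad(\nu_*=\ell_1\text{ if }\kappa=0).
\]
If $L_0$ contains $(\nu_*b,b)$ and $(\nu_*'b',b')$ with $\nu_*\neq\nu_*'$, then $b\perp b'$. Hence we can choose $\ell_1$ so that $L_0\cap\{x=\nu_*b\}=0$.

By Lemma \ref{lb}, there are distinct interior points $z_1,\dots,z_n$ of $D^+$ such that the $m\times n$ matrix $\Lambda_2=(\partial\psi_i(z_j))$ has rank $n$. Join $z_j$ to an interior point of the bottom of the $j$-th half-cylinder by a simple smooth arc. The arcs are taken disjoint, straight and normal to the boundary near their ends, and otherwise away from $\overline D$ and the closed half-cylinders. If $d=2$, this is possible once the $z_j$ are numbered in the cyclic order of the rays.

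Let $T_j$ be the union of the half-cylinder and the $\theta$-neighborhood of the arc, with $\overline D$ removed. As $\theta\downarrow0$, the space $V(T_j)$ decreases to the space for the half-cylinder. By Lemma \ref{lg} we can fix a small $\theta$ with the following properties. The form $q$ is invertible on $V(T_j)$. The real function $u_j=q^{-1}a^*1\in V(T_j)$ has $\nu_j:=au_j$ close to $\nu_*$. In particular, $\nu_j\neq0$ and
\begin{equation}\label{trans}
L_0\cap\{x=\nu b\}=0,\qquad \nu=\mathrm{diag}(\nu_j).
\end{equation}

In the junction part of $T_j$, the function $u_j$ is a nonzero solution of the Helmholtz equation. By unique continuation, its normal derivative cannot vanish on an open piece of $D^+$. After a small shift of the points $z_j$, the matrix $\Lambda_1=\mathrm{diag}(\partial u_j(z_j))$ is invertible and $\Lambda_2$ still has rank $n$. The normals are directed into $T_j$ for $u_j$ and into $D$ for $\psi_i$. Put
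\[
\Lambda=\begin{pmatrix}\Lambda_1\\ \Lambda_2\end{pmatrix},\qquad Z=\Lambda_1\Lambda_2^T .
\]
The $n\times m$ matrix $Z$ has rank $n$.

\medskip
\textit{Step 2. The movable wall.} By Lemma \ref{lb}, to each real symmetric $m\times m$ matrix $Y$ we can assign, linearly in $Y$, a smooth vector field $X_Y$ such that
\[
\int_{D^-}(X_Y\cdot\mathbf n)\,\partial\psi_i\,\partial\psi_l=Y_{il},
\]
where $\mathbf n$ is the exterior normal. We take $X_Y$ supported near a compact part of the open face $D^-$, away from all $\overline T_j$. For small $Y$ the map $\Phi^Y=\mathrm{id}+X_Y$ is a diffeomorphism.

For any domain $\Omega'$, let $q_Y$ be the form $q$ of $\Phi^Y\Omega'$, pulled back to $V(\Omega')$. Its coefficients are analytic in $Y$, so it extends to small complex symmetric $Y$. By Hadamard's formula,
\begin{equation}\label{had}
(q_Y-q)(\psi_i,\psi_l)=-Y_{il}+O(|Y|^2).
\end{equation}
Also $(q_Y-q)u_j=0$.

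Let $\Omega^\delta$ be the union of $D$, all the $T_j$, and the windows $\sigma_j=\{z\in D^+:|z-z_j|<\delta\}$. As $\delta\downarrow0$, the spaces $V(\Omega^\delta)$ decrease to $V^0=H_0^1(D)\oplus\bigoplus_jV(T_j)$. Put
\[
\pi_Dw=\Big(\int_Dw\psi_i\Big)_{i=1}^m,\qquad \pi w=(aw,\pi_Dw),\qquad \hat q_Y=q_Y+\pi_D^*\pi_D.
\]
The form $\hat q_Y$ is invertible on $V^0$ for small $|Y|$. By Lemma \ref{lg}, it is uniformly invertible on $V(\Omega^\delta)$ for small $\delta$ and $|Y|$. Consider the symmetric matrix
\[
N(\Omega^\delta,Y)=\pi\hat q_Y^{-1}\pi^*
\]
of size $n+m$. It is analytic in $Y$ and real for real $Y$.

Let $\pi_\alpha$ be the components of $\pi$, and put $u_{n+i}=\psi_i$. Then $\hat q_0u_\alpha=\pi_\alpha$ on $V^0$ for $1\leq\alpha\leq n+m$. So the corresponding matrix for $V^0$ and $Y=0$ is $N_0=\nu\oplus I_m$.

\medskip
\textit{Step 3. The effect of the windows.} We claim that, with $\eta=c_d\delta^d$ and a suitable $c_d>0$,
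\begin{equation}\label{N}
N(\Omega^\delta,\eta Y)=N_0+\eta\big(\Lambda\Lambda^T+0\oplus Y+o(1)\big),\qquad\delta\to0,
\end{equation}
uniformly for complex symmetric $Y$ in any bounded set. In this step all pairings are bilinear, and $\hat q=\hat q_{\eta Y}$.

Put $F_\alpha=\hat qu_\alpha-\pi_\alpha\in V(\Omega^\delta)^*$. We substitute $\pi_\alpha=\hat qu_\alpha-F_\alpha$ into $N_{\alpha\beta}=\langle\pi_\alpha,\hat q^{-1}\pi_\beta\rangle$ and use $F_\alpha(u_\beta)=(q_{\eta Y}-q)(u_\alpha,u_\beta)$. This gives
\begin{equation}\label{id}
N_{\alpha\beta}=(N_0)_{\alpha\beta}-(q_{\eta Y}-q)(u_\alpha,u_\beta)+\langle F_\alpha,\hat q^{-1}F_\beta\rangle.
\end{equation}
By (\ref{had}), the second term contributes $\eta(0\oplus Y)+O(\eta^2)$.

Let $I_j(w)=\int_{\sigma_j}w$. A function $w\in V(\Omega^\delta)$ vanishes on the wall around $\sigma_j$. The trace and Poincar\'e inequalities in the ball of radius $2\delta$ give $\|w\|_{L^2(\sigma_j)}\leq C\delta^{1/2}\|w\|_1$. Hence $\|I_j\|\leq C\delta^{d/2}$. The functions $u_\alpha$ are smooth up to the wall near $z_j$, so Green's formula yields
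\[
F_\alpha=-\sum_j\Lambda_{\alpha j}I_j+O(\delta^{d/2+1})+O(\eta).
\]
Thus (\ref{N}) will follow from
\begin{equation}\label{II}
\langle I_i,\hat q^{-1}I_j\rangle=\delta^d\big(c_d\delta_{ij}+o(1)\big).
\end{equation}

Let $\Xi$ be $\mathbb R^d$ with the part of a hyperplane outside the unit disk removed. Let $\mathcal H$ be the completion of $C_0^\infty(\Xi)$ in the norm $\|\nabla w\|$. The integral $I(w)$ over the disk is a bounded nonzero functional on $\mathcal H$. Denote its Riesz representative by $w^*$, and put $c_d=I(w^*)>0$.

Given $\tau>0$, take $w^\tau\in C_0^\infty(\Xi)$ with $\|\nabla(w^\tau-w^*)\|\leq\tau$, and put $w_j(z)=\delta w^\tau((z-z_j)/\delta)$. For small $\delta$ we have $w_j\in V(\Omega^\delta)$ and $\|w_j\|\leq C_\tau\delta^{d/2+1}$. Any $w\in V(\Omega^\delta)$, multiplied by a fixed cut-off function near $z_j$ and rescaled, belongs to $\mathcal H$. Therefore
\[
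\Big|\int\nabla w_j\cdot\nabla w-I_j(w)\Big|\leq C\tau\delta^{d/2}\|w\|_1 .
\]
It follows that $\|\hat qw_j-I_j\|\leq(C\tau+C_\tau\delta)\delta^{d/2}$. The same bound holds for $\|w_j-\hat q^{-1}I_j\|_1$. Also $I_i(w_j)=\delta_{ij}\delta^d(c_d+O(\tau))$. Letting $\delta\to0$ and then $\tau\to0$, we get (\ref{II}), and hence (\ref{N}).

\medskip
\textit{Step 4. Smoothing.} Fix $\delta$. Let $g_1>0$ be a smooth function in $\Omega^\delta$ which tends to zero at the boundary and equals $\varphi_0(y)$ in the cylinders $\{s>-3\ell_1/4\}$. Let $g_2\geq0$ be a smooth function which equals one outside these cylinders, depends only on $s$ in them, and vanishes exactly for $s\geq-\ell_1/2$.

For a small regular value $c$ of $g_1/g_2$, take the component of $\{g_1>cg_2\}$ which contains the channels. Its boundary is smooth, since $\nabla\varphi_0\neq0$ on $\partial\omega$. It has collars of length $\ell=\ell_1/2$. As $c\to0$, these domains exhaust $\Omega^\delta$. If $d=2$, then $\Omega^\delta$ is simply connected, so we can fill the holes of these domains without leaving $\Omega^\delta$.

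By Lemma \ref{lg}, one of these domains, denoted by $\widetilde\Omega^\delta$, satisfies
\[
|N(\widetilde\Omega^\delta,Y)-N(\Omega^\delta,Y)|\leq\eta^2
\]
for all $Y$ in a fixed small ball. Thus (\ref{N}) holds for $\widetilde\Omega^\delta$. The blocks of $N=N(\widetilde\Omega^\delta,\eta Y)$ are
\begin{gather*}
N_{11}=\nu+O(\eta),\qquad N_{12}=N_{21}^T=\eta(Z+o(1)),\\
N_{22}=I+\eta(\Lambda_2\Lambda_2^T+Y+o(1)).
\end{gather*}

\textit{Step 5. Exact tuning.} We shall use the following fact twice. Suppose that analytic maps converge uniformly on a complex ball to an invertible affine map $\mathcal A$. Then they eventually have analytic inverses on the $\mathcal A$-image of any smaller concentric ball, and the inverses are real if the maps are real. This follows from the Cauchy estimates and the contraction principle.

By (\ref{trans}), the real Lagrangian planes near $L_0$ are exactly the planes
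\[
L=\{(x,b):\ b=Y_L(x-\nu b)\},
\]
where $Y_L$ runs over the real symmetric $n\times n$ matrices near $Y_{L_0}$.

Let $Y'$ be a complex symmetric matrix with $|Y'-Y_{L_0}|<1$. Put $Y''=Z^TY'Z+P_Z$, where $P_Z$ is the orthogonal projection onto $\ker Z$. The maps $Y\mapsto\eta^{-1}(I-N_{22})$ converge to $-\Lambda_2\Lambda_2^T-Y$. So, for small $\delta$, there is an analytic function $Y=Y_\delta(Y')$, bounded uniformly in $\delta$, for which
\[
I-N_{22}=\eta^2Y''.
\]

With this $Y$, the equation $q_{\eta Y}w=a^*b$ is equivalent to $\hat q_{\eta Y}w=\pi^*(b,\xi)$ with $\xi=\pi_Dw$. Hence its solutions $(w,b)$ correspond one-to-one to the triples $(x,b,\xi)$ satisfying $(x,\xi)=N(b,\xi)$, and $x=aw$. In terms of $\tilde x=x-\nu b$ and $\xi'=\eta\xi$, the last system is
\begin{equation}\label{sys}
\begin{pmatrix}N_{11}-\nu&\eta^{-1}N_{12}\\ \eta^{-1}N_{21}&-Y''\end{pmatrix}
\begin{pmatrix}b\\ \xi'\end{pmatrix}=\begin{pmatrix}\tilde x\\0\end{pmatrix}.
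\end{equation}
As $\delta\to0$, the matrix in (\ref{sys}) tends to $\left(\begin{smallmatrix}0&Z\\ Z^T&-Y''\end{smallmatrix}\right)$, uniformly in $Y'$.

The limiting system reads $Z\xi'=\tilde x$, $Z^Tb=Z^TY'\tilde x+P_Z\xi'$. The range of $Z^T$ is orthogonal to $\ker Z$, and $Z$ has rank $n$. So the limiting matrix is invertible, uniformly in $Y'$, and the solution has $P_Z\xi'=0$ and $b=Y'\tilde x$.

Therefore (\ref{sys}) is uniquely solvable for small $\delta$, and
\[
b=\widehat Y_\delta(Y')\,\tilde x,\qquad \widehat Y_\delta(Y')\to Y'\ \text{uniformly as }\delta\to0.
\]
The matrix $\widehat Y_\delta$ is symmetric, analytic in $Y'$, and real for real $Y'$. Fix a small $\delta$. For $L$ near $L_0$, the equation $\widehat Y_\delta(Y')=Y_L$ has a real solution $Y'(L)$, analytic in $L$.

Put $\Psi_L=\Phi^{\eta Y}$ with $Y=Y_\delta(Y'(L))$. Then $\Psi_L\widetilde\Omega^\delta$ has the Cauchy data $L$. It has no trapped modes, since $x=b=0$ in (\ref{sys}) implies $\xi=0$, and then $w=0$. It remains to put $\Omega=\Psi_{L_0}\widetilde\Omega^\delta$ and $\Phi_L=\Psi_L\Psi_{L_0}^{-1}$. The proof is complete.

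\section{The GC which occur near the threshold.}

Let $\Gamma$ be a finite graph embedded in $\mathbb R^d$, $d\geq2$, with straight edges, and let $A$ be defined by self-adjoint GC (\ref{gc}) at its vertices. We consider Dirichlet networks around $\Gamma$ with a given cross-section $\omega$ (see Remark 3 after Theorem \ref{tr}).

\begin{theorem}\label{tgc}
1) Let all the GC be real. Then there are networks $\Omega_\eps$ with $C^\infty$ boundary whose junctions generate these GC and have no trapped modes at the threshold. Consequently, (\ref{main})--(\ref{plain}) hold with $\Pi=0$. Each $J_v$ is the image of an $\eps$-independent junction under a diffeomorphism which is $O(\eps)$-close to the identity. If $\Theta_v=0$, then $J_v$ does not depend on $\eps$. If $d=2$, the junctions are simply connected.

2) Conversely, suppose that $U^*R_\eps(\mu)U\to G(\mu)$ weakly for all non-real $\mu$, for some family of networks. Then all the GC are real. If the junctions do not depend on $\eps$, then the GC are also scale invariant.
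\end{theorem}

\textbf{Remarks.} 1) In particular, the Kirchhoff, $\delta$ and $\delta'$ conditions at a vertex of any degree are limits of Dirichlet Laplacians. Fixed junctions give projections $P$ of every rank.

2) Planarity imposes no restriction on the GC when $d=2$.

3) The construction is not economical. The size of $D$ grows exponentially with $n$, and we give no lower bound for the size of the windows.

\medskip
\textbf{Proof.} 1) Fix a vertex. The spaces
\[
L(\eps)=\{(x,b):\ Px=0,\ P^\perp b=\eps\Theta x\}
\]
are real Lagrangian planes, analytic in $\eps$ up to $\eps=0$. Apply Theorem \ref{tl} with $\lambda=\lambda_0$ and $L_0=L(0)$, and take the junction of $\Phi_{L(\eps)}\Omega$. It remains to check Definition \ref{dg}.

If $w\in E(\eps)=\ker q_\eps$, then $(aw,\eps\Theta aw)\in L(\eps)$, so $aw\in W$. Conversely, if $x\in W$, then $(x,\eps\Theta x)\in L(\eps)$, and hence $x=aw$ for some $w\in E(\eps)$. There are no trapped modes. Thus $a:E(\eps)\to W$ is an isomorphism for all small $\eps\geq0$.

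Pull all the forms back to $V(\Omega)$. This changes the norms by bounded factors, and $\|q_\eps-q_0\|=O(\eps)$. Write $V=E(0)\oplus V'$. The operator $q_0$ is bounded below on $V'$. So is $q_\eps$, uniformly for small $\eps$. Since $\dim E(\eps)=\dim E(0)$, we get $V=E(\eps)\oplus V'$, and the first estimate in (\ref{reg}) follows.

If $e+w'\in E(\eps)$ with $e\in E(0)$ and $w'\in V'$, then $q_\eps w'=-(q_\eps-q_0)e$. Hence $\|w'\|_1=O(\eps)\|e\|_1$. As $a$ is injective on $E(0)$, this gives the second estimate in (\ref{reg}).

2) The operators $A_\eps$ and $U$ commute with complex conjugation. Hence $\overline{G(\mu)f}=G(\bar\mu)\bar f$, and the domain of $A$ is invariant under conjugation. By the uniqueness of the representation (\ref{gc}), $P$ and $\Theta$ are real. The last statement follows from Lemma \ref{le} and Theorem \ref{tr}.

\section{Energy dependent GC.}

If the junctions vary with $\eps$ in an arbitrary way, the limit of $U^*R_\eps U$ need not be the resolvent of an operator on $\Gamma$. These limits can be described as well. Let $\Gamma$ be a star with $n$ infinite edges. Denote by $\mathcal N$ the class of $n\times n$ matrix functions $M(\mu)$ which are analytic for $\mathrm{Im}\,\mu>0$ and satisfy $M^T=M$, $\mathrm{Im}\,M\geq0$. For $M\in\mathcal N$, let $\vs=G_M(\mu)f$ be the $L^2$ solution of
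\[
-\vs''-\mu\vs=f,\qquad \vs(0)=M(\mu)\vs'(0).
\]
If $G_0$ is the Dirichlet resolvent and $k=\sqrt\mu$, then
\[
G_Mf=G_0f+e^{ikt}(I-ikM)^{-1}M\gamma'G_0f.
\]
The inverse exists because $\mathrm{Im}\,(ik)^{-1}<0$. In particular, $G_M$ depends continuously on $M(\mu)$.

\begin{theorem}
1) For any junction and any $\eps$, we have $U^*R_\eps U=G_M$ with some $M\in\mathcal N$.

2) For any $M\in\mathcal N$ there are Dirichlet networks $\Omega_\eps$ around $\Gamma$, with the diameter of the junction tending to zero, such that $U^*R_\eps(\mu)U\to G_M(\mu)$ in norm, locally uniformly in $\mathrm{Im}\,\mu>0$.

Thus the possible limits of $U^*R_\eps U$ are exactly the operator functions $G_M$, $M\in\mathcal N$, and their limits.
\end{theorem}

\textbf{Proof.} 1) For $F=(f,0)$, the form (\ref{form}) gives $q^\lambda w=\eps^{3/2}a^*\gamma'\vs$ with $\lambda=\lambda_0+\eps^2\mu$. Hence $M=\eps a(q^\lambda)^{-1}a^*$. This function belongs to $\mathcal N$, because $\en$ is a real non-negative form.

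2) We use the integral representation of matrix Herglotz functions \cite{GT}. Its coefficients and measure are real when $M^T=M$. Replace the integral by finite sums, and approximate $\mu$ in the linear term by $t^2/(t-\mu)-t$ with large $t$. We find that $M$ is a locally uniform limit of functions
\[
M_0+\sum_{r=1}^{p}\frac{\xi_r\xi_r^T}{\mu_r-\mu}
\]
with real symmetric $M_0$, real vectors $\xi_r$ and real $\mu_r$.

Given such a function, attach to the vertex $p$ new edges of length $h$, with the Dirichlet condition at their free ends. At the vertex impose the real self-adjoint GC
\[
\vs(0)=\begin{pmatrix}M_0&B\\ B^T&-\mathrm{diag}(h+\mu_rh^3/3)\end{pmatrix}\vs'(0),
\]
where $B$ has the columns $(h^3/3)^{1/2}\xi_r$. If $f$ vanishes on the new edges, then on each of them
\[
\vs_r(0)=-k^{-1}\tan(kh)\,\vs_r'(0)=-\big(h+\mu h^3/3+O(h^5)\big)\vs_r'(0).
\]
Eliminating $\vs_r'(0)$, we see that the resolvent, restricted to the original edges, is $G_{M_h}$ with
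\[
M_h=M_0+\sum_r\frac{\xi_r\xi_r^T}{\mu_r-\mu+O(h^2)}.
\]

For fixed $h$, Theorem \ref{tgc} approximates this resolvent by Dirichlet networks. Regard the new channels and their ends as parts of the central junction. Its diameter is then at most $2h+O(\eps)$, where the constant in $O(\eps)$ depends on the GC and the graph. Now let the rational function tend to $M$ and let $h\to0$, both slowly enough as $\eps\to0$. This completes the proof.

\end{document}
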